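# Exact minimum of the Higgs potential in the $S_3$ invariant model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize the most general $S_3$ invariant potential of three Higgs doublets, with complex couplings and charge-breaking directions included. We keep the coupling $E$ between one $S_3$ singlet and three $S_3$ doublet fields. Completing a square bounds the potential from below by a one-parameter family of potentials with $E=0$, and we prove that the best of these bounds is exact at fixed singlet and doublet norms. This gives necessary and sufficient conditions for stability and the exact tree-level vacuum energy. Apart from exceptional couplings, the stability conditions reduce to copositivity tests of size at most $3\times3$ and an algebraic stationarity problem in one parameter. We also construct potentials in which the values $|v_1|/|v_2|=0.207$, $\phi_1=-74.9^\circ$, $\phi_2=0.74^\circ$ fitted to quark mixing are the global minimum, with no massless physical scalar.

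## I. Introduction

The Higgs boson observed at the LHC may belong to a sector with several doublets. In the $S_3$ invariant model, three Higgs doublets form a singlet $\Phi_S$ and a doublet $(\Phi_1,\Phi_2)$ of the flavor group [1], and their vacuum expectation values control quark and lepton mixing. Teshima [2] derived a relation among these values from the stationarity of the potential and compared it with the fit of Ref. [3]. That analysis drops the charged fields and one quartic coupling, $E$. It does not decide whether the full potential is bounded from below, or where its lowest minimum lies.

The neutral stationary points have since been classified for real [4] and complex [5] couplings. For stability, necessary conditions are given in Ref. [6], and explicit conditions for $E=0$ in Ref. [4]. Sufficient conditions can be obtained by comparison with simpler potentials [7], and general algebraic algorithms apply in principle [8].

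Exact criteria have been derived for other three-doublet models, with $U(1)\times U(1)$ [9] and $Z_2\times Z_2$ [10] symmetry. Numerically supported criteria have been proposed for $A_4$ and $\Delta(54)$ [11]. We know of no exact criterion for the general $S_3$ potential with $E\neq0$, even for real couplings.

In this paper we obtain one for arbitrary complex couplings. Eq. (19) gives the minimum of the potential at fixed singlet and doublet norms. Eq. (22) removes the remaining scan over the norms, and gives the stability conditions and a test for the global minimum. Eq. (27) realizes the fitted vacuum as a global minimum. All derivations are analytic and at tree level.

## II. $S_3$ invariant model and its Higgs vacuum

We first recall the model. Write $\langle\Phi_i^0\rangle=v_i/\sqrt2$, with $v_S>0$, $v_j=|v_j|e^{i\phi_j}$ for $j=1,2$, and $v_D^2=|v_1|^2+|v_2|^2$. The fit of the $S_3$ invariant Yukawa interaction in Ref. [3] gives

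$$|v_1|/|v_2|=0.207,\qquad \phi_1=-74.9^\circ,\qquad \phi_2=0.74^\circ. \tag{1}$$

From the bilinears $K_{ij}=\Phi_i^\dagger\Phi_j$ of the full $SU(2)_L$ doublets we form

$$s=K_{SS},\qquad d=K_{11}+K_{22},\qquad t=2\,{\rm Im}K_{12},$$
$$q=(2\,{\rm Re}K_{12},\ K_{11}-K_{22}),\qquad r=\big({\rm Re}(EK_{S1}),\ {\rm Re}(EK_{S2})\big). \tag{2}$$

The most general renormalizable $S_3$ invariant potential is $V=-\mu_S^2s-\mu_D^2d+U$, where

$$U=As^2+Bsd+Cd^2-Dt^2+G|q|^2+2q\cdot r+F\sum_{j}|K_{Sj}|^2+2\,{\rm Re}\Big(F'\sum_{j}K_{Sj}^2\Big). \tag{3}$$

Only $E$ and $F'$ can be complex. The couplings $(C,D,G,E,B,F,F',A)$ of Ref. [2] are $(\lambda_1,\dots,\lambda_8)$ in Refs. [4–6].

We call the potential *stable* if $U>0$ for all nonzero fields. This is equivalent to boundedness from below for all quadratic terms, including terms that break $S_3$ softly.

For $E=0$ and real $F'\ne0$, the relation of Ref. [2] is

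$$\frac{|v_1|^2}{|v_2|^2}=-\frac{\sin2\phi_2}{\sin2\phi_1}. \tag{4}$$

However, at $E=0$ the potential is invariant under all real rotations of $(\Phi_1,\Phi_2)$, so this vacuum has a massless physical scalar [4, 6]. Our purpose is to minimize the potential with $E$ retained.

## III. Minimum of the $S_3$ invariant Higgs potential

Let $W(s,d)$ be the minimum of $U$ over all fields with given $s$ and $d$. For any $k>0$,

$$U=U_k+\frac1k|kq+r|^2,\qquad U_k=U|_{E=0}-k|q|^2-\frac1k|r|^2. \tag{5}$$

Since $({\rm Re}\,z)^2=(|z|^2+{\rm Re}\,z^2)/2$, the function $U_k$ is a potential of the form (3) with $E=0$ and with $G,F,F'$ replaced by

$$G_k=G-k,\qquad F_k=F-\frac{|E|^2}{2k},\qquad F'_k=F'-\frac{E^2}{4k}. \tag{6}$$

A rotation of $(\Phi_1,\Phi_2)$ by $\vartheta$ leaves $U_k$ unchanged. It turns $r$ by $\vartheta$ and $q$ by $-2\vartheta$, so the two vectors can always be made antiparallel. We may therefore minimize, in place of $U$,

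$$\bar U=U|_{E=0}-2|q||r|=U_k+\frac{\sigma^2}{k},\qquad \sigma=k|q|-|r|. \tag{7}$$

We begin by minimizing $U_k$. Choose the gauge $\Phi_S=(0,\sqrt s)^T$ and write $\Phi_j=(u_j,w_j)^T$. Then $q=q_u+q_w$ splits into charged and neutral parts. A rotation of $(u_1,u_2)$ alone changes $U_k$ only through $2G_k\,q_u\cdot q_w$, so we can make $q_u$ and $q_w$ collinear without raising $U_k$. A common rotation then gives ${\rm Re}(u_1^*u_2)={\rm Re}(w_1^*w_2)=0$. After an electromagnetic phase transformation,

$$\Phi_1=ie^{i\omega}x_1,\qquad \Phi_2=e^{i\omega}x_2,\qquad \Phi_S=x_S,\qquad x_1,x_2,x_S\in\mathbb R^2. \tag{8}$$

Put $n_j=|x_j|^2$, $\Delta=n_2-n_1$, $X_j=(x_j\cdot x_S)^2$, $X_{12}=(x_1\cdot x_2)^2$ and $c=-4D$. Then $d=n_1+n_2$, and

$$U_k=P_0+cX_{12}+F_k(X_1+X_2)+2\,{\rm Re}(F'_ke^{2i\omega})(X_2-X_1),$$
$$P_0=As^2+Bsd+Cd^2+G_k\Delta^2. \tag{9}$$

Exchanging $x_1$ and $x_2$ if necessary, the best phase satisfies

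$$F'_ke^{2i\omega}=-|F'_k|. \tag{10}$$

With this phase, $U_k$ becomes

$$h_k=P_0+cX_{12}+fX_2+gX_1,\qquad f=F_k-2|F'_k|,\quad g=F_k+2|F'_k|. \tag{11}$$

On the fields (8) we also have

$$|q|=|\Delta|,\qquad |r|^2=|E|^2(X_2\cos^2\psi+X_1\sin^2\psi),\qquad \psi=\omega+\arg E. \tag{12}$$

The remaining angular problem is that of the $U(1)\times U(1)$ model, and we solve it by the triangle construction used in Ref. [9]. Let $e_i$ be the unit vector whose polar angle is twice that of $x_i$. Then $X_{12}=n_1n_2(1+e_1\cdot e_2)/2$, and similarly for $X_1$ and $X_2$.

We call a configuration *aligned* if the three $e_i$ are collinear. Three of the aligned types give

$$\begin{aligned}
N\ \ (x_1\parallel x_2\parallel x_S):&\quad P_N=P_0+cn_1n_2+fn_2s+gn_1s,\\
Z\ \ (x_2\parallel x_S\perp x_1):&\quad P_Z=P_0+fn_2s,\\
T\ \ (x_1\parallel x_2\perp x_S):&\quad P_T=P_0+cn_1n_2.
\end{aligned} \tag{13}$$

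Type $N$ is neutral. The fourth type, $Z'$, has $x_1\parallel x_S\perp x_2$ and gives $P_0+gn_1s$. Since $f\le g$, this is never below $P_Z$ with $n_1$ and $n_2$ exchanged.

For $cfg\neq0$, expanding the square verifies the identity

$$h_k=P_\triangle+\frac{cfg}{4}|Y|^2,\qquad Y=\frac{n_1}{f}e_1+\frac{n_2}{g}e_2+\frac sc e_S,$$
$$P_\triangle=P_0+\frac{cn_1n_2+fn_2s+gn_1s}{2}-\frac{cfg}{4}\Big(\frac{n_1^2}{f^2}+\frac{n_2^2}{g^2}+\frac{s^2}{c^2}\Big). \tag{14}$$

If $n_1n_2s=0$, or if two of $c,f,g$ vanish, at most one angle matters and an aligned configuration is optimal. Otherwise, consider a minimizer that is not aligned. Stationarity in the angles gives

$$cn_1n_2\,e_1\times e_2=fn_2s\,e_2\times e_S=gn_1s\,e_S\times e_1.$$

At least two of the cross products are nonzero, so the common value is nonzero and $cfg\ne0$. These equations then say $Y\times e_i=0$ for all $i$, so $Y=0$. For this to be a minimum we need

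$$cfg>0,\qquad \frac{n_1}{|f|},\ \frac{n_2}{|g|},\ \frac{s}{|c|}\ \text{ obey the triangle inequalities}. \tag{15}$$

The inequalities are strict for a non-aligned minimizer. Conversely, $Y=0$ is attainable whenever (15) holds. Hence the minimum of $U_k$ at fixed $s,d$ is

$$m_k(s,d)=\min_{n_1+n_2=d,\ n_j\ge0}\ \min\{P_N,\ P_Z,\ P_T,\ P_\triangle\}, \tag{16}$$

where $P_\triangle$ is included only under (15). Each entry is a quadratic in $n_1$ on an explicit interval, so $m_k$ is elementary. It is concave in $k$, because $U_k$ is concave in $k$ for every field configuration.

Eq. (5) gives $W\ge m_k$. To show that the best of these bounds is exact, we need a minimizer of $h_k$ at which $\sigma$ vanishes. For the moment we take *generic* couplings, meaning $D\ne0$ and ${\rm Im}(F'E^{*2})\neq0$. Then $F'_k$ never vanishes, $f<g$, and the phase (10) can be chosen continuously in $k$. We establish the following property for every $k,s,d$:

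$$\text{If }h_k\text{ has a minimizer with }\sigma\ge0\text{ and one with }\sigma\le0,\text{ it has one with }\sigma=0. \tag{17}$$

For $sd=0$ this is immediate, since $r=0$. Let $sd>0$. By Eq. (12), $\sigma$ is a continuous function of $(|\Delta|,X_1,X_2)$. It is enough to show that these triples form a connected set as we run over the minimizers, or that some minimizer has $q=r=0$.

First, suppose that some minimizer has $n_1n_2>0$ and is not aligned. The triangle inequalities persist for nearby $n_1$. Thus $n_1$ is a local, and hence a global, minimum of the quadratic $P_\triangle$. By Eq. (14), all minimizers have $Y=0$, and their values of $n_1$ fill an interval, possibly a single point. When $Y=0$, the law of cosines makes $X_1$ and $X_2$ polynomials in $n_1$. The set is therefore connected.

Second, suppose that some minimizer is of type $T$ with $n_1n_2>0$. Since $P_T$ is affine in $\Delta^2$, the point $\Delta=0$ is also a minimizer, and there $q=r=0$.

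In the remaining case, every minimizer not of type $N$ has $X_1=X_{12}=0$. Indeed, for type $Z'$ or for $n_2=0$, a nonzero $X_1$ would let us lower $h_k$ by exchanging $x_1$ and $x_2$. These minimizers therefore lie on a closed curve $\Gamma$ in the $(|\Delta|,X_2)$ plane. It consists of the two type $Z$ segments $X_2=s(d\pm|\Delta|)/2$ and the segment $|\Delta|=d$, $0\le X_2\le sd$. On $\Gamma$,

$$h_k={\rm const}+G_k\Delta^2+fX_2 .$$

For $f=0$, the minimizers on $\Gamma$ are a point, the last segment, or all of $\Gamma$. For $f\ne0$, minimizing over $X_2$ leaves $G_k\Delta^2-|f|s|\Delta|/2$ plus a constant. This is strictly convex in $\Delta^2$, so the minimizer on $\Gamma$ is unique. Likewise

$$P_N={\rm const}+(G_k+D)\Delta^2-2|F'_k|s\Delta$$

has a unique minimizer, with $\Delta\ge0$.

It remains to exclude a tie between a minimizer on $\Gamma$ and a type $N$ minimizer with $n_1=b>0$. In such a tie, $P_N\le P_T$ at $n_1=b$ forces $f<0$. The minimizer on $\Gamma$ is then of type $Z$ with $n_1=a\le d/2$. Also $a>0$, since $P_N=P_Z$ at $n_1=0$ and $P_N$ has only one minimizer. Both minima are interior, so for some $\alpha,\beta>0$,

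$$P_Z=m_k+\alpha^2(n_1-a)^2,\qquad P_N=m_k+\beta^2(n_1-b)^2.$$

Comparison with Eq. (13), using $P_N-P_Z=n_1[c(d-n_1)+gs]$, gives

$$\alpha a=\beta b,\qquad c=\alpha^2-\beta^2,\qquad cd+gs=2\alpha a(\alpha-\beta),\qquad fs=-\alpha^2(d-2a).$$

At the type $Z$ minimizer, turn $x_2$ and $x_1$ by small angles $\xi$ and $\eta$. To second order, $h_k$ changes by

$$-fn_2s\,\xi^2+gn_1s\,\eta^2+cn_1n_2(\xi-\eta)^2 .$$

Here $n_1=a$ and $gs+cn_2=a(\alpha-\beta)^2$. The determinant of this form is

$$n_1n_2\big[-fs(gs+cn_2)+c\,a\,gs\big]=-n_1n_2\,a\beta(\alpha-\beta)^2\big[2\alpha(d-a)+\beta d\big]. \tag{18}$$

It is negative, because $c\neq0$ implies $\alpha\ne\beta$. The point is thus a saddle, which is a contradiction. This proves (17).

We now vary $k$, by a connectedness argument of the kind used for the S-lemma [12]. Let $I_+$ and $I_-$ be the sets of $k$ for which some minimizer has $\sigma\ge0$ and $\sigma\le0$, respectively. By compactness both are closed in $(0,\infty)$, and together they cover it.

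If they intersect, (17) gives a minimizer with $\sigma=0$, so $\bar U=m_k$ there. If they do not, one of them is the whole half-line. For $I_+$ we have $\sigma^2/k\le k|q|^2\to0$ as $k\to0$. For $I_-$ we have $\sigma^2/k\le|r|^2/k\to0$ as $k\to\infty$. In every case Eq. (7) gives $W\le\sup_km_k$.

Finally we remove genericity. A change of $D$ or $F'$ adds the same function to $U$ and to every $U_k$, and this function is uniformly small at fixed $s,d$ when the change is small. So $W$ and $\sup_km_k$ are continuous in these couplings. For $E=0$ we simply let $k\to0$. Thus, **for all values of the couplings**,

$$\boxed{\,W(s,d)=\sup_{k>0}\,m_k(s,d)\,} \tag{19}$$

with $m_k$ given by Eq. (16). This is our first result. The potential is stable if and only if $W(s,1-s)>0$ for $0\le s\le1$. In that case the vacuum energy is

$$V_{\min}=\min_{s,d\ge0}\big[-\mu_S^2s-\mu_D^2d+W(s,d)\big]. \tag{20}$$

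The proof also locates a minimizer. Taking convergent subsequences, first in $k$ and then in the couplings, we obtain a configuration (8) with $\bar U=W$ and one of the following properties:

- (a) $r=0$. This arises when $k\to0$.
- (b) $q=0$. This arises when $k\to\infty$.
- (c) For some finite $k>0$, it obeys Eq. (10), minimizes $h_k$ at fixed $s,d$, and has $\sigma=0$.

## IV. Stability conditions and the global minimum

We now remove the scan over $s/d$. Fix $\ell_S,\ell_D>0$, and let $\Lambda$ be the minimum of $U$ on $\ell_Ss+\ell_Dd=1$. In the variables $n=(n_1,n_2,s)\ge0$ this surface is a triangle $\Sigma$, and each $P$ is a quadratic form in $n$. Define

$$\Lambda_N=\sup_{k>0}\min_\Sigma P_N,\qquad \Lambda_Z=\sup_{k>0}\min_\Sigma P_Z,\qquad \Lambda_T=\min_\Sigma\big[As^2+Bsd+(C-D)d^2\big].$$

Let $\Lambda_\triangle$ be the least stationary value of $P_\triangle$, regarded as a function of both $n\in\Sigma$ and $k>0$. Only points with $F'_k\neq0$ at which (15) holds strictly are counted, and $\Lambda_\triangle=+\infty$ if there are none. There are finitely many such values, since $P_\triangle$ is smooth and semialgebraic there.

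In this section we assume $DE\neq0$. If $k_0=E^2/(4F')$ is real and positive, we also assume $k_0\neq G+D$ and $2Fk_0\ne|E|^2$. General real couplings are allowed, and the excluded values remain covered by Eq. (19).

We first show that none of the four numbers lies below $\Lambda$. The value $\Lambda_T$ is attained by type $T$ with $\Delta=0$.

For $\Lambda_\triangle$, take a configuration with $Y=0$ and vary $k$. The difference $h_k-P_\triangle$ vanishes to second order, and $U_k$ is stationary in $\omega$ at the phase (10). Therefore

$$\partial_kP_\triangle=\partial_kU_k=-|q|^2+|r|^2/k^2. \tag{21}$$

At a stationary point $\sigma=0$, so the stationary value is attained by $\bar U$.

For $\Lambda_N$ and $\Lambda_Z$ we repeat the argument with $I_\pm$ on two compact families over $\Sigma$. The first consists of type $N$. The second consists of type $Z$ together with all configurations having $x_1=0$. The minima of $h_k$ on these families are $\min_\Sigma P_N$ and $\min_\Sigma P_Z$. By continuity we may take generic couplings, and only (17) has to be checked.

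If the vertex $d=0$ or the midpoint of the edge $s=0$ is a minimizer, then $q=r=0$ there and we are done. If an interior point of $\Sigma$ is a minimizer, the quadratic is convex and its minimizers form a convex set. Otherwise, since $P_N$ and $P_Z$ are affine in $\Delta^2$ on $s=0$, all minimizers lie on the edges $n_1=0$ and $n_2=0$. On each edge they form an interval, because the endpoint $d=0$ has been excluded.

At equal $s,d$ the values on these two edges differ by $(g-f)sd$ for $P_N$, and by $fsd$ for $P_Z$. When the coefficient is nonzero, only one edge contributes, apart from a mirror vertex with the same $\sigma$. The added configurations with $x_1=0$ give no new values of $\sigma$ at a minimum when $f\ne0$. When $f=0$, they join the two edges through minimizers. Thus (17) holds, and $\Lambda\le\Lambda_N,\Lambda_Z$.

For the converse, choose $s,d$ with $W=\Lambda$, and take the configuration found at the end of Sec. III. Suppose first that it is aligned or has $n_1n_2s=0$.

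- For type $N$, Eq. (9) gives $\bar U\ge U_k\ge\min_\Sigma P_N$ for every $k$, so $\Lambda\ge\Lambda_N$.
- For type $Z$, type $Z'$ or $n_1n_2=0$, the same reasoning gives $\Lambda\ge\Lambda_Z$.
- For type $T$, $\bar U$ is affine in $\Delta^2$, and the endpoints give $\Lambda\ge\min(\Lambda_T,\Lambda_Z)$.
- For $s=0$, $\bar U$ is affine in $X_{12}$, which reduces this case to types $T$ and $Z$.

Now let the configuration be non-aligned, with $n_1n_2s>0$. In case (a), Eq. (12) gives $X_1=\cos\psi=0$ or $X_2=\sin\psi=0$. One $x_j$ is perpendicular to $x_S$, and the other can be turned while keeping $r=0$. Then $\bar U$ is affine in a single squared cosine, so an aligned configuration is also a minimizer.

Case (b) with $r\neq0$ is impossible. The term $-2|\Delta||r|$ has a cusp at $\Delta=0$ and the rest of $\bar U$ is differentiable, so $\bar U$ decreases on at least one side.

There remains case (c) with $q,r\ne0$. By our assumptions at most one of $c,f,g$ vanishes, so $Y=0$ and (15) holds strictly. Both $\sigma^2$ and $|Y|^2$ vanish to second order, so $P_\triangle$ is stationary on $\Sigma$. If $F'_k=0$, then $P_\triangle$ depends on $\Delta$ only through $(G_k+D)\Delta^2$. Stationarity would then give the excluded value $k_0=G+D$. Hence $F'_k\neq0$, and Eq. (21) gives $\partial_kP_\triangle=0$. Thus $\Lambda\ge\Lambda_\triangle$.

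Combining the two directions, we obtain our second result,

$$\boxed{\,\Lambda=\min\{\Lambda_N,\ \Lambda_Z,\ \Lambda_T,\ \Lambda_\triangle\}\,} \tag{22}$$

The matrices of $P_Z$ and $P_N$ are

$$M_Z=\begin{pmatrix}C+G_k&C-G_k&B/2\\ C-G_k&C+G_k&(B+f)/2\\ B/2&(B+f)/2&A\end{pmatrix},\qquad
M_N=M_Z+\begin{pmatrix}0&-2D&g/2\\-2D&0&0\\ g/2&0&0\end{pmatrix}. \tag{23}$$

Taking $\ell_S=\ell_D=1$, **the potential is stable if and only if the following four conditions hold**:

1. $M_N$ is strictly copositive for some $k>0$.
2. $M_Z$ is strictly copositive for some $k>0$, not necessarily the same one.
3. $A>0$, $C>D$ and $B>-2\sqrt{A(C-D)}$.
4. $\Lambda_\triangle>0$.

Strict copositivity means $n^TMn>0$ for all nonzero $n\ge0$. For a symmetric $3\times3$ matrix it is equivalent [13] to $M_{ii}>0$, $\bar M_{ij}=M_{ij}+\sqrt{M_{ii}M_{jj}}>0$, and

$$\sqrt{M_{11}M_{22}M_{33}}+M_{12}\sqrt{M_{33}}+M_{13}\sqrt{M_{22}}+M_{23}\sqrt{M_{11}}+\sqrt{2\bar M_{12}\bar M_{13}\bar M_{23}}>0 .$$

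Condition 4 is also a problem in the single parameter $k$. Write $P_\triangle=n^TM_\triangle n$ and $\ell=(\ell_D,\ell_D,\ell_S)^T$. Stationarity in $n$ is the linear system $M_\triangle n=\lambda\ell$, $\ell\cdot n=1$. Where this system is nonsingular, the stationary value is

$$\lambda(k)=\frac{\det M_\triangle}{\ell^T({\rm adj}\,M_\triangle)\,\ell},$$

and the remaining equation is $d\lambda/dk=0$. Where it is singular, $\partial_kP_\triangle=0$ is imposed directly on its solutions.

Eq. (22) also identifies the true vacuum of a stable potential. For $\mu_S^2,\mu_D^2>0$, as in Ref. [2], take $\ell_S=\mu_S^2$ and $\ell_D=\mu_D^2$. Minimizing over the overall scale gives $V_{\min}=-1/(4\Lambda)$. By homogeneity, a neutral stationary point has $V=-(\mu_S^2v_S^2+\mu_D^2v_D^2)/4$. It is therefore the global minimum, against all neutral and charge-breaking competitors, if and only if

$$\Lambda\,(\mu_S^2v_S^2+\mu_D^2v_D^2)=1. \tag{24}$$

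For other signs of the mass terms, Eq. (20) applies.

As an example, take $A=C=1$, $G=-D=14$ and $B=F=F'=0$. Then $f=-|E|^2/k$, $g=0$ and $P_N\ge P_Z$, so only condition 2 matters. At $k=12$, with $y=|E|^2/48$,

$$P_Z=(d-ys)^2+2\Big(\Delta-\frac{ys}{2}\Big)^2+\Big(1-\frac32y^2\Big)s^2. \tag{25}$$

This is positive definite for $y^2<2/3$. At $y^2=2/3$ it vanishes at $d=ys$, $\Delta=d/2$, where $|r|=6d=k|q|$. So $\bar U$ vanishes there too, and it is negative there for larger $|E|$.

On neutral fields, by contrast, $|q|^2+t^2=d^2$, and the minimum at fixed $s,d$ is $s^2+15d^2-2|E|s^{1/2}d^{3/2}$. Table I compares the resulting bounds. A charge-breaking direction fixes the true boundary.

**Table I.** Allowed range of $E$ in the example.

| Criterion | Range |
|---|---|
| Necessary conditions of Ref. [6] | $\lvert E\rvert^4<4096$ |
| Positivity in all neutral directions | $\lvert E\rvert^4<2000$ |
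| Exact stability | $\lvert E\rvert^4<1536$ |

## V. Vacuum for quark/lepton mass and mixing

We return to the vacuum (1). More generally, consider any neutral vacuum with $v_S>0$, ${\rm Im}(v_1^*v_2)\neq0$ and $v_1^2+v_2^2\ne0$. Then $|q|=|v_1^2+v_2^2|/2\neq0$, and $E\mapsto r$ is an invertible real-linear map.

At a local minimum with $E\neq0$, the rotation used in Sec. III requires $r=-kq$ for some $k>0$. The square in Eq. (5) then has zero gradient. Varying the common phase of $\Phi_1$ and $\Phi_2$ gives ${\rm Im}[F'_k(v_1^2+v_2^2)]=0$. For $F'_k\ne0$ this reads

$$|v_1|^2\sin(2\phi_1+\delta)+|v_2|^2\sin(2\phi_2+\delta)=0,\qquad \delta=\arg\Big(F'-\frac{E^2}{4k}\Big), \tag{26}$$

which extends Eq. (4). These two conditions are a rewriting of stationarity equations given in Ref. [5] for the vacuum called C-V there. For the central values (1), $r=-kq$ gives $\arg E\simeq-39^\circ$. So a nonzero $E$ must be complex in the phase convention of the fit.

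We now show that any such vacuum can be made the global minimum. Choose $k,a_1,a_2,a_3>0$, fix $E$ by $r=-kq$ at the desired vacuum, and put $\zeta=(v_1^2+v_2^2)/v_S^2$. Consider

$$V=a_1\Big(s-\frac{v_S^2}{2}\Big)^2+a_2\Big(d-\frac{v_D^2}{2}\Big)^2+a_3J+\frac1k|kq+r|^2,$$
$$J=d^2-t^2-2\,{\rm Re}\Big(\zeta^*\sum_jK_{Sj}^2\Big)+|\zeta|^2s^2. \tag{27}$$

Up to a constant, this is the potential of Sec. II with

$$A=a_1+a_3|\zeta|^2,\quad B=0,\quad C=a_2+a_3,\quad D=a_3,\quad G=k,$$
$$F=\frac{|E|^2}{2k},\quad F'=\frac{E^2}{4k}-a_3\zeta^*,\quad \mu_S^2=a_1v_S^2,\quad \mu_D^2=a_2v_D^2.$$

In the gauge of Sec. III, put $u_\pm=u_1\pm iu_2$ and $w_\pm=w_1\pm iw_2$. Using $d\mp t=|u_\pm|^2+|w_\pm|^2$, we find

$$J=|w_+w_--\zeta s|^2+|u_+w_-|^2+|u_-w_+|^2+|u_+u_-|^2. \tag{28}$$

Thus $V$ is a sum of squares that vanishes at the desired vacuum. It is stable, since $U\ge a_1s^2+a_2d^2$.

At any zero of $V$ we have $w_+w_-=\zeta s\ne0$, so $u_\pm=0$ and the fields are neutral. The values of $|w_1|^2+|w_2|^2$ and $w_1^2+w_2^2$ fix the Gram matrix of the independent real vectors ${\rm Re}\,w$ and ${\rm Im}\,w$. The zeros therefore lie on a single $O(2)$ orbit. On each of its two circles the angle between $q$ and $r$ winds three times, so $kq+r=0$ selects six points. These are the $S_3$ images of the vacuum.

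Eq. (28) also gives both charged scalars positive masses. In the neutral sector, the Hessian of the first three terms of (27) vanishes only along the $O(2)$ orbit. Along that direction the derivative of $kq+r$ has length $3|r|\neq0$, so the last term lifts it.

Hence **every vacuum in this class, including (1), is the global minimum of a stable $S_3$ invariant potential. It is unique up to $S_3$ and gauge transformations, and all physical scalars are massive.** This is our third result.

## VI. Conclusion

We have minimized the general $S_3$ invariant Higgs potential with the coupling $E$, the complex phases and the charged fields all retained. At fixed singlet and doublet norms, its minimum is the supremum of an elementary concave function of one variable, Eq. (19). This determines stability and the vacuum energy for all couplings.

Away from the exceptional values stated in Sec. IV, Eq. (22) reduces stability to four conditions, each involving at most one parameter. For positive $\mu_S^2$ and $\mu_D^2$, Eq. (24) decides whether a given vacuum is global.

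The vacuum fitted to quark mixing, which is accompanied by a massless scalar at $E=0$, can be realized as an isolated global minimum with complex $E$. We have not examined loop corrections, or the collider and flavor constraints on the potentials (27).

## References

[1] S. Pakvasa and H. Sugawara, Phys. Lett. **73B**, 61 (1978); E. Derman, Phys. Rev. D **19**, 317 (1979); J. Kubo, H. Okada and F. Sakamaki, Phys. Rev. D **70**, 036007 (2004).

[2] T. Teshima, "Higgs potential in $S_3$ invariant model for quark/lepton mass and mixing," Phys. Rev. D **85**, 105013 (2012).

[3] T. Teshima and Y. Okumura, Phys. Rev. D **84**, 016003 (2011).

[4] D. Emmanuel-Costa, O. M. Ogreid, P. Osland and M. N. Rebelo, arXiv:1601.04654.

[5] A. Kunčinas, O. M. Ogreid, P. Osland and M. N. Rebelo, arXiv:2302.07210.

[6] D. Das and U. K. Dey, arXiv:1404.2491.

[7] R. Boto, J. C. Romão and J. P. Silva, arXiv:2208.01068; F. Abreu de Souza *et al.*, arXiv:2603.00254.

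[8] I. P. Ivanov, M. Köpke and M. Mühlleitner, Eur. Phys. J. C **78**, 413 (2018).

[9] F. S. Faro and I. P. Ivanov, arXiv:1907.01963.

[10] F. Abu-Ajamieh, arXiv:2611.01997; F. Abu-Ajamieh and I. Abu-Ajamieh, arXiv:2612.04443.

[11] L. Lavoura and A. Milagre, arXiv:2611.05475; D. Jurčiukonis and L. Lavoura, arXiv:2605.07651. The neutral $A_4$ conditions are proved in N. Buskin and I. P. Ivanov, arXiv:2104.11428.

[12] I. Pólik and T. Terlaky, SIAM Rev. **49**, 371 (2007).

[13] K. P. Hadeler, Linear Algebra Appl. **49**, 79 (1983); G. Chang and T. W. Sederberg, Comput. Aided Geom. Des. **11**, 113 (1994); K. Kannike, Eur. Phys. J. C **72**, 2093 (2012).
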